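\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\DeclareMathOperator{\Fluct}{Fluct}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Gaussian fluctuations for the 2D Coulomb gas]{A Short Proof of Gaussian Fluctuations for the Two-Dimensional Coulomb Gas at Any Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

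\begin{abstract}
We give a short proof of Serfaty's Central Limit Theorem (CLT) for linear statistics of the two-dimensional Coulomb gas, down to the minimal scale and for temperatures that may tend to $0$ or $\infty$. It uses no free energy expansion, no screening construction and no previously known local law. The anisotropy term in the loop equation is shown to be small by letting part of the gas slip along the level lines of a stream function. The required a priori bounds follow from moving one particle at a time. If $L$ is the size of the support of the test function in interparticle units, the admissible inverse temperatures extend from $L^{1/2}$ to $L^{2/3}$, up to logarithms.
\end{abstract}

\maketitle

\noindent{\bf keywords:} Coulomb gas, Central Limit Theorem, loop equation, stress tensor.

\section{Introduction}

\subsection{Setting of the problem}
Let $\g(x)=-\log|x|$. The planar Coulomb gas with confining potential $V$, at an inverse temperature $\beta$ which may depend on $N$, is the probability measure on $(\R^2)^N$ given by
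\begin{equation}\label{gibbs}
d\Pb_{N,\beta}=\frac1{Z_{N,\beta}}\exp\Big(-\beta\sum_{i<j}\g(x_i-x_j)-\beta N\sum_{i}V(x_i)\Big)\,dx_1\cdots dx_N .
\end{equation}
Write $\cE(\mu)=\frac12\iint \g(x-y)\,d\mu(x)\,d\mu(y)$ and $\theta=\beta N$. Among probability measures, the \emph{equilibrium measure} $\mu_\infty$ minimizes $\cE(\mu)+\int V d\mu$, and the \emph{thermal equilibrium measure} $\mu_\theta$ minimizes $\cE(\mu)+\int Vd\mu+\theta^{-1}\int\mu\log\mu$. We identify measures with their densities, and study
\[
\Fluct(\xi)=\sum_{i=1}^N\xi(x_i)-N\int\xi\,d\mu_\theta .
\]
Serfaty \cite[Theorem 3]{S} proved that $\beta^{1/2}\Fluct(\xi)$ is asymptotically Gaussian for smooth $\xi$ supported in the bulk, at every scale above a minimal one and in a wide range of temperatures. The purpose of this paper is to prove that theorem by an elementary argument.

\subsection{Comparison with the literature}
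For $\beta=2$ the CLT is due to Rider--Vir\'ag \cite{RV} and Ameur--Hedenmalm--Makarov \cite{AHM}. For any fixed $\beta$ it is due to Lebl\'e--Serfaty \cite{LS} and Bauerschmidt--Bourgade--Nikula--Yau \cite{BBNY2}. The obstacle at general $\beta$ is a quadratic term in the loop equation, the \emph{anisotropy}, which energy bounds alone show to be bounded but not small. In \cite{LS,BBNY2,S} it is handled by expanding the free energy with an error smaller than the volume. The proof in \cite{S} combines the local laws and the almost additivity of \cite{AS1}, both obtained by screening, with a second order commutator estimate and an expansion for nonuniform backgrounds. Commutator estimates have since been developed further \cite{RoS}, and \cite{S2} surveys the theory. We know of no earlier proof for general $\beta$ that avoids the free energy expansion.

Apart from classical analysis, the only result we use is the deterministic description of $\mu_\theta$ in \cite{AS2}, which \cite{S} also uses. Several ideas are borrowed. Tilting the potential and using the loop equation is Johansson's method \cite{J}, adapted to the plane in \cite{AHM}. Smeared charges are used as in \cite{RS}, and the transport of electric fields comes from \cite{LS,S}. Combining a one-particle move with the maximum principle goes back to an argument of Lieb (see \cite{RNS}), and appears at positive temperature in \cite{A,T}. Our iteration over scales uses the nondegeneracy argument for the obstacle problem \cite{C}; a different multiscale use of that problem is made in \cite{BBNY1}. For sharp results on the maximum of the potential at fixed $\beta$, see \cite{LLZ,P}. Lemma \ref{compare} is a form of the passivity of Gibbs states \cite{PW}, and the principle that matter in equilibrium sustains no shear is familiar in physics \cite{SBK}. What we believe to be new is the slip construction of Section \ref{secslip}, which makes this principle quantitative, and the proof of local laws in Section \ref{seclocal}.

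\section{Main results}

\subsection{Assumptions and definitions}
As in \cite{S}, $f\in C^k$ means that $D^{k-1}f$ is locally Lipschitz, and $|f|_{C^k}=\|D^kf\|_{L^\infty}$. Fix an integer $q\ge0$ and let $\Sigma=\supp\mu_\infty$. We make the assumptions of \cite{S}: $V\in C^{2q+7}$, $V+\g\to+\infty$ at infinity, $\partial\Sigma\in C^1$,
\[
\int_{|x|\ge1}\Big(e^{-\frac\theta2(V+\g)}+e^{-\theta(V+\g)}|x|\log^2|x|\Big)dx<\infty ,
\]
and, for some $\alpha>0$,
\[
\Delta V\ge\alpha\ \text{ near }\Sigma,\qquad \g*\mu_\infty+V-c_\infty\ge\alpha\min(\dist^2(\cdot,\Sigma),1),
\]
where $c_\infty$ is the value of $\g*\mu_\infty+V$ on $\Sigma$. Fix $c_0>0$ and define the minimal scale and the bulk by
\[
\rho_\beta^2=\max\Big(1,\frac{1+\log_+(1/\beta)}{\beta}\Big),\qquad
\hat\Sigma=\Big\{x\in\Sigma:\ \dist(x,\partial\Sigma)\ge c_0\big(\sqrt N/\rho_\beta\big)^{-2/3}\Big\}.
\]
For a suitable $c_0$ this set contains the bulk of \cite{S}. Let $Q_\ell\subset\hat\Sigma$ be a closed rectangle with sides in $[\ell,2\ell]$. The test function satisfies
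\begin{equation}\label{xi}
\xi\in C^{2q+4},\qquad\supp\xi\subset Q_\ell,\qquad |\xi|_{C^k}\le C_\xi\,\ell^{-k}\quad(k\le 2q+4),
\end{equation}
the last condition being the normalization under which the theorem is proved in \cite[Section 7.3]{S}. We set
\[
L=\ell\sqrt N,\qquad \kappa=L/\rho_\beta .
\]

\subsection{Central Limit Theorem}
Let $\xi_0=\xi$, $\xi_{k+1}=\Delta\xi_k/(2\pi\theta\mu_\theta)$ and $S_q=\sum_{k=0}^q\xi_k$. The mean and the half-variance of \cite{S} are
\begin{align*}
\mathsf m_q(\xi)&=-\frac{\beta^{1/2}}{8\pi}\int\Delta S_q\,\log\mu_\theta,\\
\mathsf v_q(\xi)&=-\frac1{4\pi}\int|\nabla S_q|^2+\frac1{2\pi}\int\nabla\xi\cdot\nabla S_q-\frac\theta2\int\Big|\sum_{k=1}^{q+1}\xi_k\Big|^2d\mu_\theta .
\end{align*}

\begin{theo}[CLT at any temperature]\label{main}
Let $\tau_0>0$. There is $C$, depending only on $V,q,c_0,C_\xi,\tau_0$, such that whenever $\beta>0$, $\kappa\ge C$ and $|\tau|\le\tau_0$,
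\[
\Big|\log\E_{\Pb_{N,\beta}}\Big[e^{-\tau\beta^{1/2}\Fluct(\xi)}\Big]+\tau\,\mathsf m_q(\xi)-\tau^2\,\mathsf v_q(\xi)\Big|
\le C|\tau|(1+\beta)^{1/2}\,\frac{(\log\kappa)^{4/3}}{\kappa^{1/3}} .
\]
\end{theo}

Since $\kappa=L$ when $\beta\ge1$, the right-hand side tends to $0$ as soon as $L\gg\rho_\beta$ and $\beta^{1/2}\ll L^{1/3}(\log L)^{-4/3}$. This contains \cite[Theorem 3]{S}, which assumes $L\gg\rho_\beta$ and $\beta^{1/2}\ll L^{1/4}(\log L)^{-3/4}$. We have not optimized the power of $\kappa$; for very small $\beta$ the error terms in \cite[Section 7.3]{S} can decay faster. Taking $\tau=s\beta^{-1/2}$ also gives the positive temperature part of \cite[Theorem 4]{S}.

\begin{coro}[Low temperature]
If $\beta\to\infty$ and $L\to\infty$, at any relative speed, then the Laplace transform of $\Fluct(\xi)+\frac1{8\pi}\int\Delta\xi\log\mu_\theta$ tends to $1$.
\end{coro}

\subsection{Outline of the proof}
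The derivative in $\tau$ of the log-Laplace transform is, up to the factor $-\beta^{1/2}$, the mean of $\Fluct(\xi)$ under a tilted measure. So only first moments are needed. The loop equation computes this mean up to the anisotropy, which is a smooth average of the expected Maxwell stress tensor $\cT$.

Suppose that $\cT$ has an average of size $t$ in a disc of radius $R$, in interparticle units. We run an incompressible flow for a time $\ep$, but only on one side of a streamline. This can lower the energy by $\ep tR^2$, at an elastic cost $\ep^2R^2$. To keep the cut cheap, each particle in a layer of width $\ep^2R$ decides at random whether to follow the flow. The cost of the cut is then also of order $\ep^2R^2$ if $\ep\ge R^{-1/3}$, up to logarithms and for fixed $\beta$. An incompressible rearrangement cannot lower the mean energy of a Gibbs state, so $t\lesssim R^{-1/3}$.

This requires logarithmic bounds on the oscillation of the potential and on the energy density. Both come from the conditional law of one particle given the others.

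\subsection{Plan of the paper}
Section \ref{secprelim} fixes the notation. Section \ref{seclocal} proves the two a priori bounds. Section \ref{sectransport} derives the loop equation and the bound on the anisotropy from a single variational inequality. Section \ref{secclt} concludes.

\section{Preliminaries}\label{secprelim}

Constants $C,c>0$ depend only on the quantities listed in Theorem \ref{main}, and $\kappa$ is taken large enough in terms of them. Then $L\ge\kappa$ and $\theta\ge c\,\theta\ell^2\ge c\kappa^2$ are large too.

\subsection{The thermal equilibrium measure}
It satisfies
\begin{equation}\label{EL}
\g*\mu_\theta+V+\theta^{-1}\log\mu_\theta=\text{const}.
\end{equation}
We quote the following from \cite[Theorem 1 and the remark after it]{AS2}. That theorem assumes $\partial\Sigma\in C^{1,1}$, which holds here by free boundary regularity \cite{C,KN}.

\begin{prop}\label{thermal}
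For $\theta$ large, $\mu_\theta\le C$ and $|\g*(\mu_\theta-\mu_\infty)|\le C/\theta$ in $\R^2$, and $\mu_\theta\ge\exp(-C-C\theta\dist^2(\cdot,\Sigma))$ in a fixed neighborhood of $\Sigma$. The derivatives of $\mu_\theta$ of order at most $2$ are bounded by $C$ on $\{x\in\Sigma:\dist(x,\partial\Sigma)\ge\frac12c_0\theta^{-1/3}\}$.
\end{prop}

The last statement is the case $m=3$, $n=2$ of the expansion given there. Since $N/\rho_\beta^2\le\theta$, the set $\hat\Sigma$ is at distance at least $c_0\theta^{-1/3}$ from $\partial\Sigma$.

\subsection{Rescaling and tilting}
Until Section \ref{seccorr} we dilate space by $\sqrt N$, keeping the names $x_i,\xi,\Sigma,\mu_\infty$, and we let $\mu=\mu_\theta(\cdot/\sqrt N)$. Thus $\mu$ and $\mu_\infty$ have mass $N$. The rectangle becomes $Q$, with sides in $[L,2L]$, and $Q^+$ is its $3$-neighborhood. We use the scales
\[
A_0=1+\beta^{-1},\quad A=A_0\log L,\quad A_r=A_0\log(rL),\quad M=\sqrt N/\rho_\beta,\quad D=c_0\rho_\beta M^{1/3}.
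\]
Then $\dist(Q,\partial\Sigma)\ge D\ge c_0N^{1/6}$, $M\ge c\kappa$ and $\beta A_r\ge\log(rL)$. The definition of $\rho_\beta$ gives
\begin{equation}\label{Asmall}
A\le C\rho_\beta^2\log\kappa,\qquad\text{that is,}\qquad A/L^2\le C\kappa^{-2}\log\kappa .
\end{equation}
Consequently, for any fixed $C_1$ and $\kappa$ large,
\begin{equation}\label{Ar}
A_r\le 2r^2/C_1^2\qquad\text{for all } r\ge C_1\sqrt A .
\end{equation}
For $r\le L$ this holds because $A_r\le2A$, and for $r\ge L$ because $A_r/r^2$ decreases.

Fix $|\tau|\le\tau_0$ and set $W=\tau\beta^{-1/2}\xi$ and $\nu=\mu+\Delta W/2\pi$. From now on $\Pb$ and $\E$ refer to \eqref{gibbs} tilted by $e^{-\tau\beta^{1/2}\Fluct(\xi)}$. By \eqref{EL},
\[
d\Pb\propto e^{-\beta\F}\,d\mu^{\otimes N},\qquad \F=\sum_{i<j}\g(x_i-x_j)-\sum_i(\g*\nu)(x_i)+\cE(\nu).
\]
By Proposition \ref{thermal} and \eqref{xi}, the densities $\mu$ and $\nu$ are positive, bounded by $C$, and at least $c$ on $\Sigma$. Moreover
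\begin{gather}
|\g*(\mu-\mu_\infty)|+|\g*(\nu-\mu_\infty)|\le CA_0,\qquad \mu\ge e^{-C\beta A_0}\ \text{ where }\dist(\cdot,\Sigma)\le1,\label{mu1}\\
|\nu-\mu|\le C\beta^{-1/2}L^{-2}\indic_Q,\qquad |D^k\mu|+|D^k\nu|\le CL^{-k}\ \text{ on }Q^+\quad(k\le2).\label{mu2}
\end{gather}

\subsection{Electric formulation}
Let $\eta=L^{-4}$, let $\varphi$ be the uniform probability density on $B(0,\eta)$, and put $\varphi_i=\varphi(\cdot-x_i)$. Define
\[
\sigma=\sum_i\varphi_i,\qquad w=\g*(\sigma-\nu),\qquad h_i=\g*\Big(\sum_{j\ne i}\delta_{x_j}-\nu\Big),
\]
and let $n(S)$ be the number of points in $S$. Given the other points, $x_i$ has law proportional to $e^{-\beta h_i}\mu$.

By Newton's theorem $\g*\varphi\le\g$, with equality outside $B(0,\eta)$. Also $\int(\g-\g*\varphi)\le C\eta^2$ and $\g*\varphi=-\log\max(|\cdot|,\eta)+O(1)$. Since $\nu\le C$ and $\Delta h_i\le C$,
\begin{equation}\label{mean}
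w=h_i*\varphi+\g*\varphi_i+O(\eta^2),\qquad \frac1{\pi r^2}\int_{B(y,r)}h_i\le h_i(y)+Cr^2 .
\end{equation}
Since $-\Delta w=2\pi(\sigma-\nu)$, for compactly supported $f$ and any constant $a$,
\begin{equation}\label{test}
2\pi\int f(\sigma-\nu)=\int\nabla f\cdot\nabla w=-\int(w-a)\Delta f .
\end{equation}

\begin{lem}\label{global}
$\E\int_{\R^2}|\nabla w|^2\le CN\log N$.
\end{lem}
\begin{proof}
Smearing lowers each pair interaction, and $\cE(\varphi)\le C\log L$. Hence $\frac1{4\pi}\int|\nabla w|^2=\cE(\sigma-\nu)\le\F+CN\log L$. Weighting a measure by $e^{-\beta\F}$ lowers the mean of $\F$. So $\E\F$ is at most the mean of $\F$ under $(\mu/N)^{\otimes N}$, which equals $\cE(\mu-\nu)-\cE(\mu)/N$. Here $\cE(\mu-\nu)=\frac1{4\pi}\int|\nabla W|^2\le C/\beta\le CN$, and $|\cE(\mu)|\le CN^2\log N$ by \eqref{mu1}.
\end{proof}

\section{Local laws}\label{seclocal}

In this section $B_r$ is the disc of radius $r$ about a fixed point of $Q$, and $\omega(r)=\osc_{B_r\cap\Sigma}w$. Note that $B_r\subset\Sigma$ for $r\le D$. Applying \eqref{test} to cutoff functions gives
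\begin{equation}\label{count}
cr^2-C\omega(r)\le n(B_{3r/4})\le C\big(r^2+\omega(r)\big)\qquad(8\le r\le D).
\end{equation}

\subsection{Oscillation of the potential}
We first show that a particle is unlikely to sit much higher than the minimum of the potential it feels, and that this controls $w$ next to it.

\begin{lem}\label{one}
{\rm(a)} Let $S\subset\Sigma$ and let $S'$ contain the $1$-neighborhood of $S$. The probability that $n(S')\le n_0$ and that some $x_i\in S'$ satisfies $h_i(x_i)>\inf_Sh_i+t$ is at most $n_0\,\mu(S')\,e^{-\beta(t-CA_0)}$.

{\rm(b)} If $|z-x_i|\le\eta$ and $h_i\ge h_i(x_i)-t$ on $B(x_i,2\eta)\cup B(y,\eta)$, then
\[
w(z)-w(y)\le4t+\log(1+|y-x_i|/\eta)+C .
\]
\end{lem}
\begin{proof}
(a) For $y\in S$, Jensen's inequality with \eqref{mu1} and \eqref{mean} gives $\int_{B(y,1)}e^{-\beta h_i}d\mu\ge e^{-\beta(h_i(y)+CA_0)}$. Condition on the other points and on $x_i\in S'$, which determines $n(S')$. The probability that $h_i(x_i)>\inf_Sh_i+t$ is then at most $\mu(S')e^{-\beta(t-CA_0)}$. Sum over $i$.

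(b) The function $u=h_i-h_i(x_i)+t$ is nonnegative on both discs. So $(u*\varphi)(y)\ge0$, while $(u*\varphi)(z)$ is at most $4$ times the average of $u$ on $B(x_i,2\eta)$, hence at most $4t+C$. The first formula in \eqref{mean} concludes.
\end{proof}

\begin{prop}\label{oscillation}
For $r\ge1$ and $s\ge CA_r$ we have $\Pb(\omega(r)>s)\le Ce^{-c\beta s}$. In particular $\E\,\omega(r)^2\le CA_r^2$.
\end{prop}
\begin{proof}
Let $\gamma=\frac\pi{32}\inf_\Sigma\nu$. We claim that for $r\ge8$ and $s\ge CA_r$,
\begin{equation}\label{step}
\Pb\big(\omega(r)<\gamma r^2,\ \omega(r/4)>s\big)\le e^{-\beta s/20}.
\end{equation}

{\bf Step 1} (The case $r>D$). Take $r_\Sigma=C\sqrt N$ with $\Sigma\subset B(0,r_\Sigma)$. The function $\g*(\sum_{j\ne i}\delta_{x_j}-\mu_\infty)-\log_+(|\cdot|/r_\Sigma)$ is superharmonic outside $\Sigma$ and bounded at infinity. Its infimum is therefore its infimum on $\Sigma$. By \eqref{mu1},
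\[
h_i(x)\ge\inf_\Sigma h_i+\log_+(|x|/r_\Sigma)-CA_0\qquad(x\in\R^2).
\]
Suppose that $h_i(x_i)\le\inf_\Sigma h_i+t$ for all $i$, where $t=s/10$. Then $h_i\ge h_i(x_i)-t-CA_0$ everywhere, and $\log_+(|x_i|/r_\Sigma)\le t+CA_0$. The function $w$ is bounded, and subharmonic outside the discs $\bar B(x_i,\eta)$, so it attains its maximum in one of them. Lemma \ref{one}(b) gives $\osc_\Sigma w\le5t+CA_0\log N$, which is at most $s$ because $\log N\le C\log r$. By Lemma \ref{one}(a) with $S=\Sigma$ and $S'=\R^2$, our supposition fails with probability at most $N^2e^{-\beta(t-CA_0)}\le e^{-\beta s/20}$.

{\bf Step 2} (The case $r\le D$). Assume $\omega(r)<\gamma r^2$ and let $z\in B_{r/4}$. The function $w-16\gamma|\cdot-z|^2$ is subharmonic in $B_r$ outside the discs $\bar B(x_i,\eta)$. Its maximum over $\bar B(z,r/4)$ is not attained on the boundary, as this would force $\omega(r)\ge\gamma r^2$. Hence $w(z)\le w(z')$ for some $z'\in B_{r/2}$ within $\eta$ of a particle.

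Let $S=B_{r/2+1}$, $S'=B_{3r/4}$ and $t=s/10$. If all $x_i\in S'$ satisfy $h_i(x_i)\le\inf_Sh_i+t$, Lemma \ref{one}(b) gives $\omega(r/4)\le4t+C\log(rL)\le s$. Since $n(S')\le Cr^2$ by \eqref{count}, Lemma \ref{one}(a) bounds the probability in \eqref{step} by $Cr^4e^{-\beta(t-CA_0)}\le e^{-\beta s/20}$.

{\bf Step 3} (Iteration). For $r\ge C\sqrt A$, \eqref{Ar} allows us to use \eqref{step} at radius $4r$ with $s=\gamma r^2/2$:
\[
\Pb\big(\omega(r)\ge\gamma r^2\big)\le\Pb\big(\omega(4r)\ge\gamma(4r)^2\big)+e^{-c\beta r^2}.
\]
The left-hand side tends to $0$ as $r\to\infty$, because $\omega(r)\le\osc_\Sigma w<\infty$. Summing over the radii $4^kr$, and using $\beta r^2\ge1$, we get $\Pb(\omega(r)\ge\gamma r^2)\le Ce^{-c\beta r^2}$. Given $r\ge1$ and $s\ge CA_r$, combine this bound and \eqref{step}, both at the radius $\max(4r,\sqrt s)$, which is allowed by \eqref{Ar}. The moment bound follows since $\beta A_r\ge1$.
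\end{proof}

\subsection{Local energy}
The bound on $\omega$ degenerates like $1/\beta$ at high temperature. The next one does not, thanks to a term that expresses Debye screening.

\begin{prop}\label{energy}
For $C\sqrt A\le R\le CL$,
\[
\E\int_{B_R\cap Q^+}|\nabla w|^2\le CR^2\log L,\qquad \E\,n(B_R\cap Q^+)\le CR^2 .
\]
\end{prop}
\begin{proof}
Let $r_1=C_1\sqrt A$, with $C_1$ large and chosen below. Until then, constants do not depend on $C_1$. By \eqref{Asmall} and $\kappa\le CM$ we have $D/r_1\ge M^{1/4}$ for $\kappa$ large. By covering, it suffices to treat $B_{r_1}$, where the bound on $n$ follows from \eqref{count} and Proposition \ref{oscillation}.

Let $r_1\le r\le D/4$, $\omega=\omega(4r)$, $n=n(B_{3r})$ and $Y(r)=\min_a\int_{B_r}(w-a)^2$. We know that $\E\,\omega^2\le CA_r^2$ and $\E\,n^2\le Cr^4$. Take a smooth cutoff $\indic_{B_r}\le\chi\le\indic_{B_{2r}}$ with $|\chi|_{C^k}\le Cr^{-k}$, and set $p=\chi\mu/\int\chi\mu$ and $\bar w=\int wp$.

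{\bf Step 1} (Integration by parts). We have $\int\chi(w-\bar w)\mu=0$, $\|\nu-\mu\|_{L^2}\le C$ and $\int_{B_{2r}}(w-\bar w)^2\le CY(2r)$. Therefore
\begin{align*}
\int\chi|\nabla w|^2&=\frac12\int(w-\bar w)^2\Delta\chi+2\pi\int\chi(w-\bar w)(\sigma-\nu)\\
&\le Cr^{-2}Y(2r)+Cr^2+2\pi\int\chi(w-\bar w)\sigma .
\end{align*}
Since $h_i-w-\log r=\sum_j(\g-\g*\varphi)(\cdot-x_j)+\log(|\cdot-x_i|/r)$,
\begin{equation}\label{close}
\int|h_i-w-\log r|\,p\le C(1+n/r^2)\qquad\text{if }x_i\in B_{2r}.
\end{equation}
By \eqref{mean}, $\int w\varphi_i\le h_i(x_i)+C\log L$. Replacing $\chi$ by $\chi(x_i)$ on the support of $\varphi_i$, we obtain
\[
\int\chi(w-\bar w)\sigma\le\sum_i\chi(x_i)\int\big(h_i(x_i)-h_i\big)p+Cn\Big(\log(rL)+\frac n{r^2}+\frac{\eta\omega}r\Big).
\]
The last term has expectation at most $Cr^2\log(rL)$, because $\eta A_0\le1$.

{\bf Step 2} (Moving one particle). Put $\delta=h_i(x)-h_i(y)$. Exchanging $x$ and $y$ shows that
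\[
\iint\delta\,e^{-\beta h_i(x)}p(x)p(y)=-\frac12\iint\delta\,(e^{\beta\delta}-1)\,e^{-\beta h_i(x)}p(x)p(y).
\]
Now $\delta(e^{\beta\delta}-1)\ge\Gamma(\delta):=\delta^2/(|\delta|+\beta^{-1})$. Conditioning on the other points thus gives
\[
\E\Big[\chi(x_i)\int\big(h_i(x_i)-h_i\big)p\Big]\le-\frac12\,\E\Big[\chi(x_i)\int\Gamma\big(h_i(x_i)-h_i\big)p\Big].
\]
The function $\Gamma$ is even, $1$-Lipschitz and increasing on $\R_+$. By \eqref{close}, the last integral is at least
\[
\min_a\int\Gamma(w-a)\,p-C(1+n/r^2)\ \ge\ \frac{c\,Y(r)}{r^2(\omega+\beta^{-1})}-C(1+n/r^2),
\]
since the minimizing $a$ lies in the range of $w$ on $\bar B_{2r}$.

Let $\mathcal G=\{\omega\le C_2A_r\}$. For $C_2$ large, Proposition \ref{oscillation} gives
\[
\E[Y(r)\indic_{\mathcal G^c}]\le Cr^2\,\E[\omega^2\indic_{\mathcal G^c}]\le Cr^2A_r^2(rL)^{-2}\le Cr^2A_r .
\]
On $\mathcal G$ we have $\sum_i\chi(x_i)\ge cr^2$ by \eqref{count} and \eqref{Ar}, if $C_1$ is large. Altogether,
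\begin{equation}\label{cacc}
\E\int_{B_r}|\nabla w|^2+\frac c{A_r}\,\E Y(r)\le Cr^2\log(rL)+\frac C{r^2}\,\E Y(2r).
\end{equation}

{\bf Step 3} (Iteration). Let $y(r)=r^{-4}\,\E Y(r)$. By \eqref{cacc} and \eqref{Ar}, we can fix $C_1$ so large that
\[
y(r)\le2^{-8}\big(\log(rL)+y(2r)\big)\qquad(r_1\le r\le D/4).
\]
Choose $k$ with $2^kr_1\in(D/4,D/2]$, so that $2^k\ge cM^{1/4}$. Poincar\'e's inequality and Lemma \ref{global} give $y(2^kr_1)\le CD^{-2}N\log N\le CM^{4/3}\log N$. As $N\le M^2L^2$, we deduce
\[
y(2r_1)\le C\log L+CM^{-2}M^{4/3}\log N\le C\log L .
\]
Insert this into \eqref{cacc} with $r=r_1$.
\end{proof}

\section{Comparison of energies through transport}\label{sectransport}

\subsection{A variational inequality}
Let $\Phi$ be a bi-Lipschitz map equal to the identity outside $Q$, and let $0\le\chi\le1$. Let $K$ be the Markov kernel that sends $x$ to $\Phi(x)$ with probability $\chi(x)$ and otherwise leaves it in place. It acts on densities by $fK=\Phi\#(\chi f)+(1-\chi)f$, where $\#$ denotes push-forward.

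\begin{lem}\label{compare}
Assume that $J=(\mu K)/\mu$ is bounded away from $0$. Let $Z\in L^2$ be a vector field, depending on the configuration, which vanishes outside $Q$ and satisfies $-\dv Z=2\pi(\sigma K-\sigma)$. Then
\[
\E\bigg[\frac1{4\pi}\int_Q\big(|\nabla w+Z|^2-|\nabla w|^2\big)+\sum_i\big(\cE(\varphi_i)-\cE(\varphi_iK)\big)+\frac1\beta\int(\sigma K)\log J\bigg]\ge-C\eta^2L^4 .
\]
\end{lem}
\begin{proof}
Let $0\le\chi_0\le1$ have bounded derivatives, equal $1$ within distance $1$ of $Q$, and vanish beyond distance $2$. Move the particles independently, in two stages. First, with probability $\chi_0(x_i)$, resample $x_i$ according to $\varphi_i$. Then apply $K$. Call the result $X'=(x_i')$.

The first stage maps $\mu$ to $\mu+(\chi_0\mu)*\varphi-\chi_0\mu\le(1+C\eta^2\indic_{Q^+})\mu$. So the two stages map $\mu$ to at most $\bar J\mu$, where $\bar J=(1+C\eta^2\indic_{Q^+})J$. Integrating first over the initial configuration $X$, we find
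\[
\E\Big[e^{-\beta(\F(X')-\F(X))}\prod_i\bar J(x_i')^{-1}\Big]\le1 .
\]
By Jensen's inequality, $\E[\F(X')-\F(X)+\beta^{-1}\sum_i\log\bar J(x_i')]\ge0$.

We now average over the moves, with $X$ fixed. The sum $\sum_i\log\bar J(x_i')$ has mean at most $\int(\sigma K)\log J+C\eta^2n(Q^+)$. The first stage raises the mean of $\F$ by at most $C\eta^2n(Q^+)$, because $\g$ is superharmonic and $\nu\le C$. After it, particle $i$ has law $\varphi_i$ if it is near $Q$, and in all cases its mean potential on $Q$ is $\g*\varphi_i$, by Newton's theorem. With $d=\sigma K-\sigma$, independence shows that the second stage changes the mean of $\F$ by exactly
\[
\int w\,d+\cE(d)-\sum_i\big(\cE(\varphi_iK)-\cE(\varphi_i)\big).
\]
Here $\int w\,d=\frac1{2\pi}\int\nabla w\cdot Z$. Also $\cE(d)\le\frac1{4\pi}\int|Z|^2$, since $\nabla\g*d$ is the $L^2$ projection of $Z$ onto gradients. Finally $A_0\,\E\,n(Q^+)\le CL^4$.
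\end{proof}

We shall take for $\Phi=\Phi_\ep$ the flow at time $\ep$ of a vector field $\psi$ supported in $Q$, with
\begin{equation}\label{psi}
|\psi|_{C^k}\le CR^{1-k}\quad(k\le2),\qquad 1\le R\le L,\qquad\eta\le|\ep|\le1 .
\end{equation}
Then $D\Phi=I+\ep D\psi+O(\ep^2)$. For a vector field $U$ let $\Phi_*U=(D\Phi\,U/\det D\Phi)\circ\Phi^{-1}$. The chain rule and the continuity equation give
\begin{equation}\label{piola}
\dv\Phi_*U=\Phi\#\dv U,\qquad \Phi\#f-f=-\dv\int_0^\ep\psi\,(\Phi_t\#f)\,dt .
\end{equation}
Define the stress tensor and its mean, both symmetric and trace-free, by
\[
T=\frac1{2\pi}\Big(\nabla w\otimes\nabla w-\frac12|\nabla w|^2I\Big),\qquad \cT=\E\,T .
\]
For a bounded $\Phi$-invariant set $S$, a change of variables yields
\begin{equation}\label{exp1}
\frac1{4\pi}\int_S\big(|\Phi_*\nabla w|^2-|\nabla w|^2\big)=\ep\int_ST:D\psi+O\Big(\ep^2\int_S|\nabla w|^2\Big).
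\end{equation}
For $x,y\in B(x_i,\eta)$ and $e=(x-y)/|x-y|$ we have $\log\frac{|\Phi(x)-\Phi(y)|}{|x-y|}=\ep\,D\psi(x_i)e\cdot e+O(\ep^2)$. Under $\varphi_i\otimes\varphi_i$ the direction $e$ is uniform, so
\begin{equation}\label{exp2}
\cE(\varphi_i)-\cE(\Phi\#\varphi_i)=\frac\ep4\int\varphi_i\dv\psi+O(\ep^2).
\end{equation}
The left-hand side vanishes if $\bar B(x_i,\eta)$ does not meet $\supp\psi$.

\subsection{The loop equation}
\begin{prop}\label{loop}
If $\psi$ is supported in $Q$ and $|\psi|_{C^k}\le CL^{1-k}$ for $k\le2$, then
\[
\bigg|\E\int\Big(T:D\psi+\nu\,\psi\cdot\nabla w+\frac14\,\sigma\dv\psi-\frac\sigma\beta\,\frac{\dv(\mu\psi)}\mu\Big)\bigg|\le C .
\]
\end{prop}
\begin{proof}
Use Lemma \ref{compare} with $\chi=1$ and $\ep=\pm\eta$. By \eqref{piola} we may take $\nabla w+Z=\Phi_*\nabla w+G$, where $G=2\pi\int_0^\ep\psi\,(\Phi_t\#\nu)\,dt$. We have $G\circ\Phi=2\pi\ep\,\nu\psi+O(\ep^2L)$, hence $\int|G|^2\le C\ep^2L^4$ and
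\[
\frac1{2\pi}\int\Phi_*\nabla w\cdot G=\frac1{2\pi}\int(D\Phi\,\nabla w)\cdot(G\circ\Phi)=\ep\int\nu\,\psi\cdot\nabla w+O\Big(\ep^2L\int_Q|\nabla w|\Big).
\]
Also $\log J\circ\Phi=-\ep\dv(\mu\psi)/\mu+O(\ep^2)\indic_Q$. Add \eqref{exp1} and \eqref{exp2}. By Proposition \ref{energy} and $\beta^{-1}\le L^2$, all errors have expectation $O(\eta^2L^4)$. Divide by $\eta=L^{-4}$.
\end{proof}

\subsection{Smallness of the anisotropy}\label{secslip}
The following lemma is the heart of the proof. It says that the mean shear stress along the level lines of any function is small.

\begin{lem}[Slip]\label{slip}
Let $A\le R\le L$ and let $B_R$ be a disc with $B_{2R}\subset Q$. If $\Psi$ is supported in $B_R$ and $|\Psi|_{C^k}\le R^{2-k}$ for $k\le3$, then
\[
\Big|\int\frac{\cT\nabla\Psi\cdot\nabla^\perp\Psi}\nu\Big|\le CR^4(A/R)^{1/3}\log L .
\]
\end{lem}
\begin{proof}
Let $\psi=\nabla^\perp\Psi/\nu$, $u=\Psi/R^2$ and $\ep=\pm(A/R)^{1/3}$. Then \eqref{psi} holds, and the flow preserves $\nu$ and $u$. Proposition \ref{energy} applies to $B_{2R}$, since $A$ is large.

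Fix a smooth $\zeta:\R\to[0,1]$ that vanishes on $(-\infty,-1]$ and satisfies $\zeta(t)+\zeta(-t)=1$. For a level $s$, put
\[
\chi=\zeta\Big(\frac{u-s}{\ep^2}\Big),\qquad\Lambda=\{x\in B_{2R}:\ |u(x)-s|\le2\ep^2\}.
\]
Both are invariant under the flow. We have $|\chi|_{C^k}\le C(\ep^2R)^{-k}$ for $k\le2$, and $\chi$ is locally constant, equal to $0$ or $1$, on $B_{2R}\setminus\Lambda$. We estimate the three terms of Lemma \ref{compare}.

{\bf Step 1} (The entropy). Since $\nu K=\nu$, \eqref{mu2} gives $\log J\le C\beta^{-1/2}L^{-2}\indic_{B_R}$. So the third term has expectation at most $C\beta^{-3/2}\le CA^2\le C\ep^2R^2$.

{\bf Step 2} (The field). As $\nu K=\nu$, we need $\dv Z=\Phi\#(\chi\Delta w)-\chi\Delta w$. Let $a$ be the value of $w$ at the center of $B_R$, and write
\[
\chi\Delta w=\dv U+f,\qquad U=\chi\nabla w-(w-a)\nabla\chi,\qquad f=(w-a)\Delta\chi .
\]
By \eqref{piola} we may take
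\[
Z=\Phi_*U-U-\int_0^\ep\psi\,(\Phi_t\#f)\,dt ,
\]
which vanishes outside $B_R$. On $B_{2R}\setminus\Lambda$, the field $\nabla w+Z$ equals $\Phi_*\nabla w$ where $\chi=1$, and $\nabla w$ where $\chi=0$. Let $\omega=\osc_{B_{2R}}w$. Since $|\ep|^3R=A$, on $\Lambda$ we have
\[
|(w-a)\nabla\chi|\le\frac{C\omega}{\ep^2R}\le\frac{C\omega}A,\qquad\Big|\int_0^\ep\psi\,(\Phi_t\#f)\,dt\Big|\le C|\ep|R\,\frac\omega{\ep^4R^2}=\frac{C\omega}A .
\]
Using \eqref{exp1} off $\Lambda$, we bound the first term from above by
\[
\ep\int\chi\,T:D\psi+C\ep^2\int_{B_{2R}}|\nabla w|^2+C\int_\Lambda\Big(|\nabla w|^2+\frac{\omega^2}{A^2}\Big).
\]

{\bf Step 3} (The self-energies). Only the discs $\bar B(x_i,\eta)$ that meet $B_R$ contribute. If $\chi\equiv0$ on such a disc it contributes nothing, and if $\chi\equiv1$ we use \eqref{exp2}. Otherwise the disc lies in $\Lambda$, because $\ep^2R\ge1$. In that case $\cE(\varphi_i)-\cE(\varphi_iK)\le C\log L$, since $\varphi_iK$ is a probability density on $B_{2R}$. So the second term is at most
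\[
\frac\ep4\int\chi\,\sigma\dv\psi+C\ep^2n(B_{2R})+C\log L\int_\Lambda\sigma .
\]

{\bf Step 4} (Averaging over the level). Lemma \ref{compare} and Proposition \ref{energy} now give
\[
\ep\,\E\int\chi\Big(T:D\psi+\frac14\sigma\dv\psi\Big)\ge-C\ep^2R^2\log L-C\,\E\int_\Lambda\Big(|\nabla w|^2+\frac{\omega^2}{A^2}+\sigma\log L\Big).
\]
For $s=-4$ we have $\chi=1$ and $\Lambda=\emptyset$. For $s$ uniform in $[-2,2]$, the average of $\chi$ is $(2+u)/4$, and each point lies in $\Lambda$ with probability at most $\ep^2$. By Propositions \ref{oscillation} and \ref{energy}, the average of the last term is then $O(\ep^2R^2\log L)$. Using both signs of $\ep$, we obtain, for $\bar\chi=1$ and for $\bar\chi=u$,
\[
\Big|\E\int\bar\chi\Big(T:D\psi+\frac14\sigma\dv\psi\Big)\Big|\le C|\ep|R^2\log L .
\]
The term with $\sigma$ can be dropped. Indeed $\bar\chi\nu\psi$ is divergence-free, so $\int\bar\chi\nu\dv\psi=-\int\bar\chi\nu\psi\cdot\nabla\log\nu=0$. By \eqref{test} and Proposition \ref{energy}, $\E|\int\bar\chi(\sigma-\nu)\dv\psi|\le CR\sqrt{\log L}$. Hence
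\begin{equation}\label{two}
\Big|\int\cT:D\psi\Big|+\Big|\int u\,\cT:D\psi\Big|\le C|\ep|R^2\log L .
\end{equation}
The field $u\psi$ has stream function $\Psi^2/2R^2$, which satisfies the hypotheses up to a constant factor. So the first bound in \eqref{two} applies to it as well. The lemma follows from
\[
\cT:D(u\psi)-u\,\cT:D\psi=R^{-2}\,\cT\nabla\Psi\cdot\nabla^\perp\Psi/\nu .\qedhere
\]
\end{proof}

\begin{prop}\label{iso}
If $b$ is supported in $Q$ and $|b|_{C^1}\le1/L$, then $\big|\int b\,\cT/\nu\big|\le CL^2(A/L)^{1/3}\log L$.
\end{prop}
\begin{proof}
{\bf Step 1} (Bumps). The form $\mathsf B(\Psi_1,\Psi_2)=\int\cT\nabla\Psi_1\cdot\nabla^\perp\Psi_2/\nu$ is symmetric, because $\cT$ is symmetric and trace-free. By polarization it obeys the bound of Lemma \ref{slip}. With $B_R$ as in that lemma, let $f$ be supported in $B_{R/2}$, with $|f|_{C^k}\le R^{-k}$ for $k\le3$. Let $\chi$ be a smooth cutoff at scale $R$, supported in $B_R$ and equal to $1$ on $B_{R/2}$. Let $p$ be an affine function with gradient $e$ that vanishes at the center. Then
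\[
\mathsf B(pf,\,p\chi)-\mathsf B\big(f,\tfrac12p^2\chi\big)=\int f\,\cT e\cdot e^\perp/\nu .
\]
The choices $e=(1,0)$ and $e=(1,1)$ give $\cT e\cdot e^\perp=\cT_{12}$ and $-2\cT_{11}$. The functions $Rpf$, $Rp\chi$, $R^2f$ and $p^2\chi$ are admissible in Lemma \ref{slip} up to constant factors. Hence
\begin{equation}\label{bump}
\Big|\int f\,\cT/\nu\Big|\le CR^2(A/R)^{1/3}\log L .
\end{equation}

{\bf Step 2} (Decomposition). Let $b_R$ be the convolution of $b\,\indic_{\{\dist(\cdot,Q^c)\ge4R\}}$ with a standard mollifier of radius $R$. Then $b_R=0$ for $R>L/4$. Since $b$ is Lipschitz and vanishes outside $Q$,
\[
|b-b_R|\le C\min(1,R/L)\indic_Q,\qquad|b_R-b_{2R}|_{C^k}\le C(R/L)R^{-k}\quad(k\le3).
\]
Moreover $b_R-b_{2R}$ is supported at distance at least $3R$ from $Q^c$. A partition of unity writes it as $CR/L$ times a sum of at most $C(L/R)^2$ functions to which \eqref{bump} applies. We sum over $R=2^jA\le L/4$, $j\ge0$, and treat $b-b_A$ with Proposition \ref{energy}:
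\[
\Big|\int b\,\cT/\nu\Big|\le CL^2\log L\,\Big(\min\Big(1,\frac AL\Big)+\sum_R\frac RL\Big(\frac AR\Big)^{1/3}\Big)\le CL^2\Big(\frac AL\Big)^{1/3}\log L .\qedhere
\]
\end{proof}

\section{Proof of the CLT}\label{secclt}

\subsection{The mean under the tilted measure}
Let $\psi=\nabla\xi/\nu$ and $f=\dv(\mu\psi)/\mu$. By \eqref{xi} and \eqref{mu2}, Proposition \ref{loop} applies to $L^2\psi$ and gives
\begin{equation}\label{final}
\int\cT:D\psi+\E\int\nabla\xi\cdot\nabla w+\frac14\,\E\int\sigma\dv\psi-\frac1\beta\,\E\int\sigma f=O(L^{-2}).
\end{equation}
The first term is $O((A/L)^{1/3}\log L)$, by Proposition \ref{iso} applied to the entries of $cL^2\nu D\psi$. By \eqref{test} and the definition of $\nu$, the second is
\[
2\pi\,\E\int\xi(\sigma-\nu)=2\pi\,\E\Fluct(\xi)+\tau\beta^{-1/2}\int|\nabla\xi|^2+O(\eta^2).
\]
The functions $\dv\psi$ and $f$ are supported in $Q$ and have gradients $O(L^{-3})$. By \eqref{test} and Proposition \ref{energy}, replacing $\sigma$ by $\nu$ in either of the last two integrals of \eqref{final} costs $O(L^{-1}\sqrt{\log L})$. By \eqref{mu2},
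\begin{gather*}
\int\nu\dv\psi=\int\Delta\xi\log\nu=\int\Delta\xi\log\mu+O(\beta^{-1/2}L^{-2}),\\
\int\nu f=\int(\nu-\mu)f=O(\beta^{-1/2}L^{-2}).
\end{gather*}
Multiply \eqref{final} by $\beta^{1/2}/2\pi$ and use $\beta A_0=1+\beta$. We find
\[
\Big|\beta^{1/2}\,\E\Fluct(\xi)+\frac\tau{2\pi}\int|\nabla\xi|^2-\mathsf m_0(\xi)\Big|\le C\beta^{1/2}\Big(\frac AL\Big)^{1/3}\log L+C(1+\beta)^{1/2}\frac{\sqrt A}L .
\]
The right-hand side is at most $C\mathcal R$, where $\mathcal R=(1+\beta)^{1/2}\kappa^{-1/3}(\log\kappa)^{4/3}$. For the first term this follows from $\beta^{1/2}A_0^{1/3}\le(1+\beta)^{1/2}$ and $L\ge\kappa$, and for the second from \eqref{Asmall}. The derivative in $\tau$ of the log-Laplace transform is $-\beta^{1/2}\,\E\Fluct(\xi)$. Integrating from $0$ to $\tau$ gives
\begin{equation}\label{clt0}
\Big|\log\E_{\Pb_{N,\beta}}\Big[e^{-\tau\beta^{1/2}\Fluct(\xi)}\Big]+\tau\,\mathsf m_0(\xi)-\frac{\tau^2}{4\pi}\int|\nabla\xi|^2\Big|\le C|\tau|\mathcal R .
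\end{equation}

\subsection{The correction terms}\label{seccorr}
The integrals in \eqref{clt0} are invariant under dilation, so we return to the original coordinates. By \eqref{EL}, $\Delta\log\mu_\theta=\theta(2\pi\mu_\theta-\Delta V)$, and $\log\mu_\theta$ is bounded on $\Sigma$. Interior Schauder estimates on discs of radius $\theta^{-1/2}$ give $|D^j\mu_\theta|\le C\theta^{j/2}$ on $Q_\ell$ for $j\le2q+2$. Since $\theta\ell^2\ge\kappa^2\ge1$, induction on $k$ yields
\[
|D^j\xi_k|\le C\,\theta^{j/2}/(\theta\ell^2)\qquad(k\ge1,\ j+2k\le2q+2).
\]
Completing the square in $\mathsf v_q$, we get
\[
\mathsf v_q(\xi)-\frac1{4\pi}\int|\nabla\xi|^2=-\frac1{4\pi}\int|\nabla(S_q-\xi)|^2-\frac\theta2\int\Big|\sum_{k=1}^{q+1}\xi_k\Big|^2d\mu_\theta=O(\kappa^{-2}).
\]
Since $|\Delta\log\mu_\theta|\le C$ on $Q_\ell$ by Proposition \ref{thermal},
\[
\mathsf m_q(\xi)-\mathsf m_0(\xi)=-\frac{\beta^{1/2}}{8\pi}\int(S_q-\xi)\,\Delta\log\mu_\theta=O(\beta^{1/2}\kappa^{-2}).
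\]
Both differences are $O(\mathcal R)$, and Theorem \ref{main} follows from \eqref{clt0}.\qed

\end{document}
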